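\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cat}[1]{\mathrm{#1}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\loc}[1]{\mathrm{Loc}(#1)}
\newcommand{\perv}[1]{{}^{p}\mathrm{Perv}(#1)}
\newcommand{\pf}[1]{{}^{p}{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title{Perverse sheaves and a bound on length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

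Fix a field $k$, a topologically stratified space $X$ and a perversity $p$. The $p$-perverse sheaves on $X$ form an abelian category $\perv{X}$, which is assembled from the categories $\loc{S}$ of local systems on the strata. Call a $k$-linear abelian category \emph{finite} if it is equivalent to the category of finite-dimensional left modules over a finite-dimensional $k$-algebra. Cipriani and Woolf \cite[Corollary 5.2]{CW} discovered that finiteness of $\perv{X}$ can be tested one stratum at a time. This note gives a short proof of their theorem.

\begin{mainthm}[Corollary \ref{main result}]
The category $\perv{X}$ is finite if and only if $X$ has finitely many strata and $\loc{S}$ is finite for every stratum $S$.
\end{mainthm}

Both the field and the perversity are arbitrary. In particular, the endomorphism algebra of a simple object is allowed to be larger than $k$.

The idea is to glue an inequality instead of glueing projective objects. Write $\ell(M)$ for the length of $M$, and say that an object $N$ \emph{bounds} a category if
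\[
\ell(M) \leq \dim \Hom(M,N) \qquad \text{for all objects } M.
\]
A Hom-finite length category is finite exactly when some object bounds it. This condition is well suited to recollement, because its right-hand side is carried along by adjunctions. If $\sh{N}_Z$ and $\sh{N}_U$ bound the perverse sheaves on a closed union of strata $Z$ and on its complement $U$, then for large enough $c$ the direct sum
\[
\imath_*\sh{N}_Z \oplus (\pf{\jmath_*}\sh{N}_U)^{\oplus c}
\]
bounds the perverse sheaves on $X$. This is Theorem \ref{sufficient}, and its proof is a chain of three inequalities. The converse is shorter still. No Ext-group appears in the argument and no extension has to be constructed.

Earlier proofs work with extensions. Mirollo and Vilonen \cite{MiV} obtained projective perverse sheaves, under homotopical restrictions on the strata, from the glueing construction of MacPherson and Vilonen \cite{MV}. Be\u{\i}linson, Ginzburg and Soergel \cite[\S 3.2]{BGS} built projective covers inductively in an axiomatic setting which applies to varieties stratified by affine spaces. Cipriani and Woolf \cite[Theorem 4.6]{CW} generalise that construction. For a closed stratum they form a sum of projectives with multiplicities given by $\Ext^1$-groups, select a quotient of it of maximal length subject to a condition on extension classes, and prove that the resulting extension is projective by showing that a map to an $\Ext^2$-group of the derived category is injective. Wiggins \cite{Wig} extends their result to recollements of abelian categories, by way of a theorem on the existence of projectives which takes finite-dimensionality of $\Ext^1$ between simple objects as an input.

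There are also several known characterisations of finite categories, collected in \cite[\S 1.3]{HK}. Gabriel's \cite{Gab} is in terms of Ext-groups and Loewy length, Gabber's \cite[Proposition 2.14]{Del} asks that all objects be subquotients of powers of a single one, and Paquette's \cite{Paq} asks for a generator. Ours is a variant of the last two, and the method of its proof is borrowed from them. The estimate for maps out of an essential extension of a simple object goes back to Gabber's argument, and Paquette \cite[\S 2]{Paq} obtains projective covers from a bound on the lengths of such extensions. The contribution of this note is to put the criterion in a form which visibly survives glueing. We prove it in full, so that the only outside inputs are the formal properties of perverse sheaves from \cite{BBD} and the elementary Morita theorem.

The layout is as follows. We list the properties of perverse sheaves that we need in \S\ref{background}. In \S\ref{bounding} we show that a bounding object gives rise to projective covers, and in \S\ref{proj perv} that bounding objects can be restricted and glued. The Main Theorem is deduced in \S\ref{fdas}, which ends with an example.

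\section{Background}
\label{background}

\subsection{Topologically stratified spaces}

We use the definition of \cite{GM}. Thus $X$ is paracompact and Hausdorff, and has a finite filtration $\emptyset = X_{-1} \subset X_0 \subset \cdots \subset X_d = X$ by closed subsets. Each layer $X_i - X_{i-1}$ is a topological $i$-manifold, along which $X$ is locally the product of $\R^i$ and the open cone on a compact stratified space. A \emph{stratum} is a connected component of a layer. A stratum of minimal dimension is closed in $X$.

Local systems have finite-dimensional stalks, and all dimensions of vector spaces are taken over $k$. A \emph{length category} is an abelian category in which every object has a finite composition series, and a $k$-linear category is \emph{Hom-finite} if its morphism spaces are finite-dimensional. The category $\loc{S}$ of local systems on a stratum has both properties, because taking the stalk at a point is an exact and faithful functor.

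\subsection{Perverse sheaves}

A \emph{perversity} is any function $p$ from the set of strata to $\Z$. The category $\perv{X}$ is the heart of the t-structure on the constructible derived category which is glued from the shifted categories $\loc{S}[-p(S)]$, see \cite[\S 2.1]{BBD}. In particular $\perv{S} \simeq \loc{S}$ for a single stratum $S$.

Let $\imath \colon Z \hookrightarrow X$ be the inclusion of a closed union of strata and $\jmath \colon U \hookrightarrow X$ that of its complement. We need three standard facts about the functors
\[
\perv{Z} \xrightarrow{\ \imath_*\ } \perv{X} \xrightarrow{\ \jmath^*\ } \perv{U},
\]
all of which are in \cite[Propositions 1.4.16, 1.4.17 and 1.4.26]{BBD}.
\begin{enumerate}
\item[(R1)] The functors $\imath_*$ and $\jmath^*$ are exact. They have left adjoints $\pf{\imath^*}$ and $\pf{\jmath_!}$, and right adjoints $\pf{\imath^!}$ and $\pf{\jmath_*}$, respectively. Moreover $\jmath^*\imath_* = 0$ and $\jmath^*\,\pf{\jmath_!} \cong \mathrm{id}$.
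\item[(R2)] For each $\sh{E} \in \perv{X}$ the adjunction maps form exact sequences
\[
\pf{\jmath_!}\jmath^*\sh{E} \to \sh{E} \to \imath_*\pf{\imath^*}\sh{E} \to 0
\qquad \text{and} \qquad
0 \to \imath_*\pf{\imath^!}\sh{E} \to \sh{E} \to \pf{\jmath_*}\jmath^*\sh{E}.
\]
\item[(R3)] Up to isomorphism, the simple objects of $\perv{X}$ are, without repetition, the $\imath_*\sh{L}$ for simple $\sh{L} \in \perv{Z}$ and the intermediate extensions $\pf{\jmath_{!*}}\sh{L}$ for simple $\sh{L} \in \perv{U}$. The latter satisfy $\jmath^*\,\pf{\jmath_{!*}}\sh{L} \cong \sh{L}$.
\end{enumerate}

\subsection{Simple perverse sheaves and length}
\label{simples}

Distinct strata $S$ of a layer $X_i - X_{i-1}$ give non-isomorphic simple perverse sheaves $k_S[-p(S)]$ on that layer. Applying (R3) at each step of the finite filtration of $X$, we see that $\perv{X}$ has at least as many isomorphism classes of simple objects as $X$ has strata.

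By (R1) and (R3), the exact functor $\imath_*$ sends simple objects to simple objects, and the exact functor $\jmath^*$ sends them to simple objects or to zero. Hence, for objects of finite length,
\begin{equation}
\label{lengths}
\ell(\imath_*\sh{F}) = \ell(\sh{F}) \qquad \text{and} \qquad \ell(\jmath^*\sh{E}) \leq \ell(\sh{E}).
\end{equation}
The next fact is well known. We include its proof for completeness.

\begin{lemma}
\label{hom-finite length}
If $X$ has finitely many strata then $\perv{X}$ is a Hom-finite length category.
\end{lemma}
\begin{proof}
Take $Z$ to be a closed stratum. By induction on the number of strata we may assume the claim for $Z$ and $U$. Let $\sh{E}_0 \supset \sh{E}_1 \supset \cdots$ be a chain in $\perv{X}$. After discarding finitely many terms, $\jmath^*(\sh{E}_0/\sh{E}_n) = 0$ for all $n$. By adjunction and (R2), each $\sh{E}_0/\sh{E}_n$ is then a quotient of the finite length object $\imath_*\pf{\imath^*}\sh{E}_0$, so the chain stabilises. The dual argument applies to ascending chains. Finally, (R2) and adjunction give an exact sequence
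\[
0 \to \Hom(\pf{\imath^*}\sh{E}, \pf{\imath^!}\sh{E}') \to \Hom(\sh{E},\sh{E}') \to \Hom(\jmath^*\sh{E},\jmath^*\sh{E}')
\]
whose outer terms are finite-dimensional.
\end{proof}

\section{Bounding objects}
\label{bounding}

Let $\cat{C}$ be a Hom-finite $k$-linear length category. An object $N$ \emph{bounds} $\cat{C}$, or is a \emph{bounding object}, if $\ell(M) \leq \dim\Hom(M,N)$ for every $M \in \cat{C}$. By a \emph{projective generator} we mean a projective object $P$ such that every object is a quotient of some $P^{\oplus n}$. We write $[N:L]$ for the multiplicity of a simple object $L$ in a composition series of $N$.

\begin{proposition}
\label{covers}
If $\cat{C}$ has a bounding object then it has finitely many isomorphism classes of simple objects, and it has a projective generator.
\end{proposition}
\begin{proof}
Suppose $N$ bounds $\cat{C}$. Every simple object has a non-zero map to $N$, and so is one of the finitely many composition factors of $N$.

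Fix a simple object $L$. Call an epimorphism $\pi \colon M \to L$ \emph{essential} if no proper subobject of $M$ maps onto $L$. The identity of $L$ is an example. If $\pi$ is essential then $\ker\pi$ is the only maximal proper subobject of $M$, so every map from $M$ to a simple object $L'$ factors through $\pi$. Thus $\Hom(M,L') \cong \Hom(L,L')$. Applying the left exact functor $\Hom(M,-)$ to a composition series of $N$ now gives
\begin{equation}
\label{essential bound}
\ell(M) \leq \dim\Hom(M,N) \leq [N:L] \cdot \dim\End(L).
\end{equation}
The right-hand side does not depend on $M$, so we may choose an essential epimorphism $\pi \colon P_L \to L$ for which $\ell(P_L)$ is as large as possible.

Let $f \colon E \to P_L$ be an epimorphism, and let $M \subset E$ be minimal among the subobjects which $\pi f$ maps onto $L$. Then $\pi f|_M$ is essential, so $\ell(M) \leq \ell(P_L)$. On the other hand $f(M) = P_L$, because $\pi$ is essential. Hence $f|_M$ is an isomorphism and $f$ splits. Since every epimorphism onto it splits, $P_L$ is projective.

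The finite sum $P = \bigoplus_L P_L$ is projective and maps onto every simple object. By induction on length, every object is a quotient of some $P^{\oplus n}$.
\end{proof}

\section{Projective perverse sheaves}
\label{proj perv}

Throughout this section $X$ has finitely many strata, so that Lemma \ref{hom-finite length} applies to $X$, $Z$ and $U$. In view of Proposition \ref{covers}, to produce projective perverse sheaves it is enough to produce a bounding object.

\subsection{Restricting bounding objects}

\begin{lemma}
\label{necessary}
If $\sh{N}$ bounds $\perv{X}$ then $\pf{\imath^!}\sh{N}$ bounds $\perv{Z}$ and $\jmath^*\sh{N}$ bounds $\perv{U}$.
\end{lemma}
\begin{proof}
For $\sh{F} \in \perv{Z}$ and $\sh{G} \in \perv{U}$, (R1) and \eqref{lengths} give
\begin{align*}
\ell(\sh{F}) &= \ell(\imath_*\sh{F}) \leq \dim\Hom(\imath_*\sh{F},\sh{N}) = \dim\Hom(\sh{F},\pf{\imath^!}\sh{N}), \\
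\ell(\sh{G}) &\leq \ell(\pf{\jmath_!}\sh{G}) \leq \dim\Hom(\pf{\jmath_!}\sh{G},\sh{N}) = \dim\Hom(\sh{G},\jmath^*\sh{N}). \qedhere
\end{align*}
\end{proof}

\subsection{Glueing bounding objects}

\begin{theorem}
\label{sufficient}
Suppose $\sh{N}_Z$ bounds $\perv{Z}$ and $\sh{N}_U$ bounds $\perv{U}$. Then there is a positive integer $c$ with $\ell(\pf{\jmath_!}\sh{L}) \leq c$ for all simple $\sh{L} \in \perv{U}$, and for any such $c$ the object
\[
\sh{N} = \imath_*\sh{N}_Z \oplus (\pf{\jmath_*}\sh{N}_U)^{\oplus c}
\]
bounds $\perv{X}$.
\end{theorem}
\begin{proof}
The integer $c$ exists because $\perv{U}$ has finitely many simple objects by Proposition \ref{covers}. As a left adjoint, $\pf{\jmath_!}$ is right exact, so induction on length shows that $\ell(\pf{\jmath_!}\sh{G}) \leq c\,\ell(\sh{G})$ for all $\sh{G} \in \perv{U}$. Therefore, for any $\sh{E} \in \perv{X}$,
\begin{align*}
\ell(\sh{E})
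&\leq \ell(\imath_*\pf{\imath^*}\sh{E}) + \ell(\pf{\jmath_!}\jmath^*\sh{E})
&& \text{by (R2)} \\
&\leq \ell(\pf{\imath^*}\sh{E}) + c\,\ell(\jmath^*\sh{E})
&& \text{by \eqref{lengths} and the choice of $c$} \\
&\leq \dim\Hom(\pf{\imath^*}\sh{E},\sh{N}_Z) + c\dim\Hom(\jmath^*\sh{E},\sh{N}_U)
&& \text{by hypothesis.}
\end{align*}
By adjunction the last line equals $\dim\Hom(\sh{E},\sh{N})$.
\end{proof}

\begin{corollary}
\label{stratumwise}
Suppose $X$ has finitely many strata. Then $\perv{X}$ has a bounding object if and only if $\loc{S}$ has one for every stratum $S$.
\end{corollary}
\begin{proof}
This is clear if there is at most one stratum. Otherwise take $Z$ to be a closed stratum. By Lemma \ref{necessary} and Theorem \ref{sufficient}, $\perv{X}$ has a bounding object if and only if both $\loc{Z}$ and $\perv{U}$ do. Since $U$ has fewer strata than $X$, the claim follows by induction.
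\end{proof}

\section{Finite-dimensional algebras}
\label{fdas}

It remains to translate Corollary \ref{stratumwise} into a statement about algebras. We use the following form of the Morita theorem, see \cite[Chapter II, \S 1]{Bass}: if $P$ is a projective generator of a Hom-finite $k$-linear abelian category, then $\Hom(P,-)$ is an exact $k$-linear equivalence with the category of finite-dimensional left $\End(P)^{\mathrm{op}}$-modules. (The functor is exact and identifies the objects $P^{\oplus n}$ with the free modules of finite rank, and on each side every object is the cokernel of a map between these.)

\begin{theorem}
\label{criterion}
A Hom-finite $k$-linear length category is finite if and only if it has a bounding object.
\end{theorem}
\begin{proof}
A category with a bounding object is finite by Proposition \ref{covers} and the Morita theorem. Conversely, a finite category has an object $N$ for which $\Hom(-,N)$ is exact and non-zero on every simple object. Indeed, for modules over a finite-dimensional algebra $A$ we may take $N = \Hom_k(A,k)$, since $\Hom_A(M,N) \cong \Hom_k(M,k)$. For such an $N$, the function $\dim\Hom(-,N)$ is additive on short exact sequences and at least $1$ on simple objects. So $N$ is a bounding object.
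\end{proof}

The proof also shows that it makes no difference whether the equivalence in the definition of a finite category is required to be $k$-linear here.

\begin{corollary}
\label{main result}
Let $X$ be a topologically stratified space and $p$ any perversity on it. Then $\perv{X}$ is finite if and only if $X$ has finitely many strata and $\loc{S}$ is finite for every stratum $S$.
\end{corollary}
\begin{proof}
A finite category has finitely many isomorphism classes of simple objects, so if $\perv{X}$ is finite then $X$ has finitely many strata by \S\ref{simples}. We may therefore assume that $X$ has finitely many strata. Then $\perv{X}$ and all the $\loc{S}$ are Hom-finite length categories by Lemma \ref{hom-finite length}, and Theorem \ref{criterion} turns the assertion into Corollary \ref{stratumwise}.
\end{proof}

Local systems on $S$ are finite-dimensional modules over $k[\pi_1 S]$. So we recover the conclusion of \cite[Corollary 5.3]{CW} that $\perv{X}$ is finite whenever there are finitely many strata and all their fundamental groups are finite.

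\begin{remark}
The passage between $X$ and the pair $Z$, $U$ used only (R1)--(R3). It therefore applies to any recollement of $k$-linear abelian categories, and shows that the middle term is finite if and only if both outer terms are. This is the generality of \cite{Wig}, and it includes the glued hearts of \cite[Proposition 4.8]{CW}.
\end{remark}

\subsection{Remarks on the bound}

Theorem \ref{sufficient} has a familiar counterpart for algebras. If $e$ is an idempotent in an algebra $A$, then the ideal $AeA$ is a quotient of $Ae \otimes_k eA$, so
\[
\dim A \leq \dim A/AeA + \dim Ae \cdot \dim eA.
\]
The two factors in the product correspond to the two extension functors. In our estimate $\pf{\jmath_!}$ supplies the constant $c$, and $\pf{\jmath_*}$ supplies the object which controls the length of $\jmath^*\sh{E}$.

The proof is quantitative, since \eqref{essential bound} bounds the length of each projective cover in terms of the composition factors of the explicit object $\sh{N}$. For example, stratify $X = \C\mathbb{P}^1$ by $U = \C$ and $Z = \{\infty\}$, and take the middle perversity. The simple perverse sheaves are $k_X[1]$ and the skyscraper $k_\infty$, and each occurs once in $\jmath_!k_U[1]$ and once in $\jmath_*k_U[1]$. Thus we may take $c = 2$ and
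\[
\sh{N} = k_\infty \oplus (\jmath_*k_U[1])^{\oplus 2}.
\]
By \eqref{essential bound} the projective covers of $k_X[1]$ and $k_\infty$ have lengths at most $2$ and $3$. Both bounds are attained: the covers are $\jmath_!k_U[1]$ and Be\u{\i}linson's maximal extension, see \cite[\S 5.1]{CW}.

In this example $\sh{N}$ is not a cogenerator, even though $\sh{N}_Z = k_\infty$ and $\sh{N}_U = k_U[1]$ are injective cogenerators, because every map $\jmath_!k_U[1] \to \sh{N}$ kills the subobject $k_\infty$. This is the reason for working with bounding objects: they can be glued by a direct sum, even when the same sum fails to glue cogenerators.

\end{document}
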